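\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tp}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\cop}{\Delta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}[1]{{}_{#1}\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\0}{_{(0)}}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[The Structure Theorem without an Antipode]
{The Structure Theorem for Quasi-Hopf Bimodules without an Antipode}
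\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the structure theorem of Hausser and Nill holds for a strictly
larger class than quasi-Hopf algebras, which answers a question of Saracco.
Over every field there is a quasi-bialgebra, finite over a central
polynomial ring in one variable, which satisfies the theorem but has no
antipode. This growth is the smallest possible. A second example, built from
$PGL_2$, satisfies the theorem without even being monoidally Morita
equivalent to a quasi-Hopf algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Hopf module over a bialgebra $H$ is a right module and right comodule $M$
whose coaction is $H$-linear. If $H$ has an antipode, then by Larson and
Sweedler \cite{LS} every such $M$ decomposes as
\begin{equation}\label{0.1}
 M\cong V\tp H,
\end{equation}
where $V$ is the space of coinvariants. Conversely, this property forces $H$
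to have an antipode. For bialgebras the structure theorem \eqref{0.1} thus
characterizes Hopf algebras.

For the quasi-bialgebras of Drinfeld \cite{Dr} the place of Hopf modules is
taken by the quasi-Hopf bimodules of Hausser and Nill. The main theorem of
\cite{HN} says that \eqref{0.1} holds for these, with $V$ a left $H$-module,
whenever $H$ is a quasi-Hopf algebra. Bulacu and Caenepeel \cite{BC} noted
that the antipode need not be bijective for this. Schauenburg \cite{Sch3}
proved the converse for $\dim H<\infty$, using the Krull--Schmidt theorem.
In arbitrary dimension Saracco \cite{Sa1}, following the dual theory of
Ardizzoni and Pavarin \cite{AP}, showed that the structure theorem is
equivalent to the existence of a linear map called a \emph{preantipode}.
Whether a preantipode implies an antipode was left open in \cite{Sa1}, where
a negative answer is expected, and again in \cite{Sa2}. To our knowledge it
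has remained open since. For \emph{co}quasi-bialgebras there is a
counterexample, due to Schauenburg \cite[Sec.~4.5]{Sch2} and based on a
construction of Zhu, in which a comodule and its dual have different
dimensions. It does not settle the question, because the dual of an infinite
dimensional coquasi-bialgebra is in general not a quasi-bialgebra.

In this paper we prove that over every field $\kk$ the structure theorem
holds for
\begin{itemize}
\item[(A)] a quasi-bialgebra which is a free module of finite rank over a
central polynomial ring $\kk[s]$ and has no antipode (Theorem~\ref{thmA});
\item[(B)] a prime quasi-bialgebra of Gelfand--Kirillov dimension three,
finite over its center, whose module category is not monoidally equivalent
to that of any quasi-Hopf algebra (Theorem~\ref{thmB}).
\end{itemize}
Both algebras are finitely generated and Noetherian. By (A), Schauenburg's
converse already fails in Gelfand--Kirillov dimension one, the first value
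it does not cover. By (B), the converse cannot be rescued by passing to a
Morita equivalent algebra.

Section~2 fixes the notation. In Section~3 we show that the structure
theorem depends only on the monoidal category of modules, whereas an
antipode forces the regular module to be self-dual in a suitable sense. In
both examples self-duality is obstructed by a line bundle. In Section~4 this
is an ideal class of order three on a curve, and in Section~5 it is an
equivariant line bundle on $PGL_2$.

We remark that the construction in Section~5 is modelled on the double coset
categories of \cite{Sch1,Sch2} and on the partial duals of Li \cite{Li}.
These are built from cleft or cocleft data, whereas our extension is not
cleft and the required unit exists only in a smash product. The Hopf
algebras underlying Section~4 are variants of the liftings of quantum planes
of Andruskiewitsch and Schneider \cite{AS}.

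\section{Quasi-Bialgebras and Preantipodes}
We work over an arbitrary field $\kk$ and follow the conventions of
\cite{HN}. A \emph{quasi-bialgebra} is an algebra $H$ with algebra maps
$\cop:H\to H\tp H$, $\ep:H\to\kk$ and a unit $\phi\in H^{\tp3}$ such that
\begin{gather}
(\id\tp\cop)(\cop(a))\,\phi=\phi\,(\cop\tp\id)(\cop(a)),\quad a\in H,
\label{1.1}\\
(\id\tp\id\tp\cop)(\phi)\,(\cop\tp\id\tp\id)(\phi)
=(1\tp\phi)\,(\id\tp\cop\tp\id)(\phi)\,(\phi\tp1),\label{1.2}\\
(\ep\tp\id)\cop=\id=(\id\tp\ep)\cop,\qquad
(\id\tp\ep\tp\id)(\phi)=1\tp1.\label{1.3}
\end{gather}
Applying $\ep$ to the first or third leg of $\phi$ then also gives $1\tp1$.
Omitting summation signs we write $\cop(a)=a\1\tp a\2$, $\phi=X\tp Y\tp Z$
and $\phi^{-1}=\bar X\tp\bar Y\tp\bar Z$. The category $\Mod H$ of all left
$H$-modules is monoidal, with associativity constraint $\mathsf a$ given by
the action of $\phi$. Two quasi-bialgebras are \emph{monoidally Morita
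equivalent} if there is a $\kk$-linear monoidal equivalence between their
module categories.

An \emph{antipode} consists of an algebra antimorphism $S:H\to H$ and
elements $\alpha,\beta\in H$ with
\begin{gather}
S(a\1)\alpha a\2=\ep(a)\alpha,\qquad a\1\beta S(a\2)=\ep(a)\beta,\label{1.4}\\
X\beta S(Y)\alpha Z=1=S(\bar X)\alpha\bar Y\beta S(\bar Z).\label{1.5}
\end{gather}
If one exists, $H$ is a \emph{quasi-Hopf algebra}. We do not require $S$ to
be bijective.

A \emph{quasi-Hopf $H$-bimodule} is a bimodule $M$ with a bimodule map
$\rho:M\to M\tp H$, $m\mapsto m\0\tp m\1$, satisfying
\begin{equation}\label{1.6}
(\id\tp\ep)\rho=\id,\qquad
\phi\cdot(\rho\tp\id)\rho(m)=(\id\tp\cop)\rho(m)\cdot\phi .
\end{equation}
Each $V\in\Mod H$ yields a quasi-Hopf bimodule $V\tp H$ with
\[
a\cdot(v\tp x)\cdot b=a\1v\tp a\2xb,\qquad
\rho(v\tp x)=\bar Xv\tp\bar Yx\1\tp\bar Zx\2 .
\]

\begin{definition}
We say that $H$ \emph{satisfies the structure theorem} if every quasi-Hopf
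$H$-bimodule is isomorphic to $V\tp H$ for some $V\in\Mod H$.
\end{definition}

The functor $V\mapsto V\tp H$ is always fully faithful \cite{Sa1}, so this
means that it is an equivalence. Hopf algebras satisfy the structure theorem
by \cite{HN,BC}. We will also use the following criterion.

\begin{theorem}[{Saracco \cite{Sa1}, see also \cite[Thm.~2.9]{Sa2}}]
\label{thmSa}
A quasi-bialgebra $H$ satisfies the structure theorem if and only if it has
a \emph{preantipode}, i.e.\ a linear map $T:H\to H$ such that for all
$a,x\in H$
\begin{equation}\label{1.7}
a\1T(xa\2)=\ep(a)T(x)=T(a\1x)a\2,\qquad XT(Y)Z=1 .
\end{equation}
\end{theorem}

\section{Morita Invariance and Self-Duality}
We begin by expressing the structure theorem in terms of $\Mod H$ alone. The
description of Hopf bimodules as module endofunctors used for this is due to
Stroi\'nski and Zorman \cite{SZ} in the dual setting of comodules over a
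bialgebra.

\begin{proposition}\label{propMor}
If a quasi-bialgebra satisfies the structure theorem, then so does every
quasi-bialgebra monoidally Morita equivalent to it.
\end{proposition}
\begin{proof}
By the Eilenberg--Watts theorem, $M\mapsto G:=M\tp_H-$ identifies
$H$-bimodules with $\kk$-linear colimit preserving endofunctors of $\Mod H$.
Bimodule maps $\rho:M\to M\tp H$ correspond bijectively to natural
transformations
\[
r_{V,W}:G(V\tp W)\to G(V)\tp W,\qquad
m\tp_H(v\tp w)\mapsto(m\0\tp_Hv)\tp m\1w ,
\]
the inverse assignment being $\rho(m)=r_{H,H}(m\tp_H(1\tp1))$. Evaluation on
regular modules shows that \eqref{1.6} is equivalent to $r_{V,\kk}=\id$
together with
\[
\mathsf a_{G(V),W,W'}\circ(r_{V,W}\tp\id)\circ r_{V\tp W,W'}
=r_{V,W\tp W'}\circ G(\mathsf a_{V,W,W'}).
\]
Morphisms of quasi-Hopf bimodules correspond to natural transformations
commuting with $r$, and $V\tp H$ corresponds to $(V\tp-,\mathsf a^{-1})$. So
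the structure theorem says that every pair $(G,r)$ as above is isomorphic to
one of the form $(V\tp-,\mathsf a^{-1})$. This statement is preserved by
$\kk$-linear monoidal equivalences.
\end{proof}

Combined with the usual reconstruction argument this gives a source of
examples.

\begin{corollary}\label{corRec}
Let $K$ be a Hopf algebra, $Q$ a finitely generated projective generator of
$\Mod K$, and $F:=\Hom_K(Q,-)$. Assume that $\dim F(\kk)=1$ and that there
are natural linear isomorphisms $J_{V,W}:F(V\tp W)\to F(V)\tp F(W)$. Then
$H:=\End_K(Q)^{op}$ has a quasi-bialgebra structure for which
$F:\Mod K\to\Mod H$ is a monoidal equivalence. In particular $H$ satisfies
the structure theorem.
\end{corollary}
\begin{proof}
By Morita theory $F$ is an equivalence onto $\Mod H$. Hence the natural
endomorphisms of $(V_1,\dots,V_n)\mapsto F(V_1)\tp\dots\tp F(V_n)$ form the
algebra $H^{\tp n}$. Identify $F(\kk)=\kk$ and let $\ep$ be the action of
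$H$ on this space. The maps $J_{-,\kk}$ and $J_{\kk,-}$ are units $h,h'$ of
$H$ with $\ep(h)=\ep(h')$. After replacing $J$ by
$\ep(h)(h^{-1}\tp h'^{-1})J$ both are equal to $1$. Now put
$\cop(a):=JaJ^{-1}$, and let $\phi$ be the associativity constraint of
$\Mod K$ transported by $J$. Naturality, the pentagon axiom and the unit
axioms give \eqref{1.1}--\eqref{1.3}, and $(F,J)$ is monoidal by
construction. The last claim follows from Proposition~\ref{propMor}.
\end{proof}

We now turn to the obstruction. For $V\in\Mod H$ put $C(V):=V/(\ker\ep)V$.
The functor $C$ is left adjoint to the functor sending a vector space $\Xi$
to the trivial module $\kk\tp\Xi$. It is therefore respected by every
$\kk$-linear equivalence that preserves the unit object. The following
computation goes back to Drinfeld \cite{Dr}.

\begin{lemma}\label{lemDual}
Let $H$ be a quasi-Hopf algebra and $N\in\Mod H$. Then
$\kappa[h\tp n]:=S(h)\alpha n$ defines a natural isomorphism
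$\kappa:C(H\tp N)\to N$.
\end{lemma}
\begin{proof}
By \eqref{1.4} $\kappa$ is well defined. Put
$p:=\bar X\tp\bar Y\beta S(\bar Z)$ and $\kappa'(n):=[p\,(1\tp n)]$. Then
$\kappa\kappa'=\id$ by \eqref{1.5}. Moreover
\begin{equation}\label{2.1}
\cop(h\1)\,p\,(1\tp S(h\2))=p\,(h\tp1),\qquad
\cop(X)\,p\,(1\tp S(Y)\alpha Z)=1\tp1 .
\end{equation}
The first identity follows from \eqref{1.1} and \eqref{1.4}. For the second,
write \eqref{1.2} as
\[
(\cop\tp\id\tp\id)(\phi)(\phi^{-1}\tp1)
=(\id\tp\id\tp\cop)(\phi^{-1})(1\tp\phi)(\id\tp\cop\tp\id)(\phi)
\]
and apply $a\tp b\tp c\tp d\mapsto a\tp b\beta S(c)\alpha d$. On the right
the outer factors drop out by \eqref{1.4}, and the middle one gives $1\tp1$
by \eqref{1.5}. Since $[\cop(a)\xi]=\ep(a)[\xi]$ for $\xi\in H\tp N$, the
identities \eqref{2.1} yield
\[
\kappa'\kappa[h\tp n]=[p\,(1\tp S(h)\alpha n)]=[p\,(h\tp\alpha n)]
=[\cop(X)\,p\,(h\tp S(Y)\alpha Zn)]=[h\tp n].\qedhere
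\]
\end{proof}

\begin{corollary}\label{corDual}
Let $H$ be a quasi-bialgebra, $\tilde H$ a quasi-Hopf algebra, and
$\Phi:\Mod H\to\Mod{\tilde H}$ a $\kk$-linear equivalence preserving the
unit object and the tensor product up to natural isomorphism. If
$\Phi(Q)\cong\tilde H$, then
\begin{equation}\label{2.2}
C(Q\tp N)\cong\Hom_H(Q,N)\qquad\text{naturally in }N\in\Mod H .
\end{equation}
\end{corollary}
\begin{proof}
By Lemma~\ref{lemDual} both sides are naturally isomorphic to the vector
space $\Phi(N)$.
\end{proof}

\section{A Counterexample of Linear Growth}
Our aim is to apply Corollary~\ref{corRec} to a module $Q$ which violates
\eqref{2.2}. Let $\zeta$ be a root of the ninth cyclotomic polynomial
$\xi^6+\xi^3+1$ and put $\kk':=\kk(\zeta)$. In characteristic three
$\zeta=1$, and otherwise $\zeta$ is a primitive ninth root of unity. In both
cases $\kk'/\kk$ is a Galois extension. We denote its group by $\Gamma$.

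Let $K_\zeta$ be the $\kk'$-algebra generated by orthogonal idempotents
$p_i$ ($i\in\ZZ_9$) with sum $1$, a central idempotent $e$, and elements
$x,y$ subject to
\begin{equation}\label{3.1}
xp_i=p_{i+1}x,\qquad yp_i=p_{i-1}y,\qquad yx=\zeta xy,\qquad x^9-y^9=e .
\end{equation}
Put $g:=\sum_i\zeta^ip_i$ and $z:=1-2e$, so that $gx=\zeta xg$ and
$yg=\zeta gy$. Define
\begin{align*}
\cop(p_i)&:=\textstyle\sum_jp_{i-j}\tp p_j,&\cop(e)&:=e\tp1+z\tp e,\\
\cop(x)&:=x\tp1+zg\tp x,&\cop(y)&:=y\tp1+zg\tp y,
\end{align*}
and $\ep(p_i):=\delta_{i0}$, $\ep(e)=\ep(x)=\ep(y):=0$. The $p_i$ and $e$
generate the Hopf algebra of functions on $\ZZ_9\times\ZZ_2$, in which $g$
and $z$ are grouplike. If only the first two relations in \eqref{3.1} are
imposed, we get a Hopf algebra with
\[
S(p_i)=p_{-i},\quad S(e)=e,\quad S(x)=-zg^{-1}x,\quad S(y)=-zg^{-1}y .
\]
In it the elements $f_1:=yx-\zeta xy$ and $f_2:=x^9-y^9-e$ satisfy
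\[
\cop(f_1)=f_1\tp1+g^2\tp f_1,\qquad\cop(f_2)=f_2\tp1+z\tp f_2 .
\]
The first formula is immediate from the commutation rules for $g$. The
second holds because the Gaussian coefficients $\binom9j$, $0<j<9$, vanish
at $\zeta^{\pm1}$. So $f_1,f_2$ generate a Hopf ideal and $K_\zeta$ is a
Hopf algebra.

The elements $s:=x^9$ and $w:=xyg^{-1}$ are central in $K_\zeta$ and obey
$w^9=s(s-e)$. The quantum plane is free over $\kk'[x^9,y^9]$ on the
monomials $x^ay^b$ with $0\le a,b<9$. Hence $K_\zeta$ is free over
$\kk'[s]$ with basis
\begin{equation}\label{3.2}
x^ay^bp_ie,\quad x^ay^bp_i(1-e)\qquad(0\le a,b<9,\ i\in\ZZ_9).
\end{equation}

\begin{lemma}\label{lemCurve}
Let $R:=\kk'[s,w]/(w^9-s(s-1))$ and $\pp:=(s,w)\subset R$.
\begin{itemize}
\item[(i)] $R$ is a domain whose units are constant. The ideal $\pp$ is
invertible, $\pp^9=sR$, and $\pp^3$ is not principal.
\item[(ii)] The idempotent $ep_0$ generates $K_\zeta e$ as a two-sided
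ideal. Moreover $p_0K_\zeta ep_0\cong R$, and $p_0K_\zeta ep_i\cong\pp^i$ as
$R$-modules for $0\le i<9$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) $R$ is free over $\kk'[w]$ with basis $1,s$. The norm of
$f=f_0+f_1s\neq0$ is $f_0^2+f_0f_1-w^9f_1^2$. It is nonzero of degree
$\max(2\deg f_0,\,2\deg f_1+9)$. Thus $R$ is a domain with constant units.
The degree of the norm equals $\dim_{\kk'}R/fR$, which is therefore never
$3$. For $1\le i\le9$ we have $s(s-1)\in\pp^i$, and $s-1$ is a unit modulo
$\pp^i$. Hence $\pp^i=(s,w^i)$. In particular $\pp^9=sR$, so $\pp$ is
invertible, and $\dim_{\kk'}R/\pp^3=3$.

(ii) The first claim follows from $ep_i=x^ip_0x^{9-i}-y^{9-i}p_0y^i$. By
\eqref{3.2} the algebra $p_0K_\zeta ep_0$ has the $\kk'[s]$-basis $w^aep_0$,
$0\le a<9$, so it is isomorphic to $R$. For $0<i<9$ the same basis shows
that $p_0K_\zeta ep_i$ is generated over $R$ by $y^iep_i$ and $x^{9-i}ep_i$.
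Right multiplication by $x^i$ is injective, since $s$ is not a zero divisor,
and it maps this module onto $(w^i,s)=\pp^i$.
\end{proof}

Next we descend to $\kk$. If $\zeta\in\kk$, the construction below simply
gives $K=K_\zeta$ and $A=\ZZ_9$. Let $K'$ be the quotient of
$\bigotimes_{\gamma\in\Gamma}K_{\gamma(\zeta)}$ in which all copies of $s$,
and all copies of $e$, are identified. As $\cop(s)=s\tp1+z\tp s$, this is a
Hopf algebra over $\kk'$. As an algebra it is the tensor product of the
$K_{\gamma(\zeta)}$ over $\kk'[s,e]$. Each $\gamma'\in\Gamma$ gives
semilinear isomorphisms $K_{\gamma(\zeta)}\to K_{\gamma'\gamma(\zeta)}$
preserving the generators. So $\Gamma$ acts on $K'$ by semilinear Hopf
automorphisms. By Galois descent
\[
K:=(K')^\Gamma
\]
is a Hopf algebra over $\kk$ with $K\tp\kk'=K'$. It contains $s$ and $e$,
and it is free of finite rank over $\kk[s]$.

Put $A:=\prod_{\gamma\in\Gamma}\ZZ_9$, $\nu:=|A|$ and
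$\iota:=(1,\dots,1)\in A$. For $a\in A$ let
$p_a:=\bigotimes_\gamma p_{a_\gamma}\in K'$. Then
$\cop(p_b)=\sum_ap_{b-a}\tp p_a$ and $S(p_a)=p_{-a}$. The group $\Gamma$
permutes the $p_a$ as it permutes $A$, so $p_0$ and $p_{\pm\iota}$ lie in
$K$.

\begin{lemma}\label{lemStein}
Let $\kk\subset\ell\subset\kk'$ be a field, and for $a\in A$ fixed by
$\Gal(\kk'/\ell)$ put $P_\ell(a):=(K\tp\ell)ep_a$.
\begin{itemize}
\item[(i)] If $\sum_{j=1}^na_j=\sum_{j=1}^nb_j$, then
$\bigoplus_{j=1}^nP_\ell(a_j)\cong\bigoplus_{j=1}^nP_\ell(b_j)$.
\item[(ii)] $Ke\cong P_\kk(0)^{\nu}$.
\item[(iii)] $P_\kk(0)^{\nu-3}\oplus P_\kk(\iota)^3\not\cong
P_\kk(0)^{\nu-3}\oplus P_\kk(-\iota)^3$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemCurve}(ii), $P\mapsto p_0P$ is an equivalence from
$K'e$-modules to modules over
\[
R':=\kk'[s,w_\gamma\mid\gamma\in\Gamma]\big/\big(w_\gamma^9-s(s-1)\big).
\]
It sends $K'ep_a$ to an invertible module of class
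$\chi(a):=\prod_\gamma[\pp_\gamma]^{a_\gamma}$, where
$\pp_\gamma:=(s,w_\gamma)$. Note that $\chi:A\to\Pic R'$ is a homomorphism.
Since $ep_0$ also generates $(K\tp\ell)e$ as an ideal, we likewise get an
equivalence from $(K\tp\ell)e$-modules to modules over a ring $R_\ell$ with
$R_\ell\tp_\ell\kk'=R'$.

For $j\in A$ let $\pi_j:R'\to R$ be the $\kk'[s]$-algebra map with
$w_\gamma\mapsto\zeta^{j_\gamma}w$. These maps are jointly injective. This
is clear if $\Gamma$ is trivial. Otherwise it holds because $R'$ is free
over $\kk'[s]$ and the fraction field of $R$ is a Kummer extension of
$\kk'(s)$ of degree $9$. For $f\in R'$, the values of $\pi_j(f)$ at the
points $(s,w)=(0,0)$ and $(1,0)$ do not depend on $j$. By
Lemma~\ref{lemCurve}(i) all units of $R'$ are therefore constant. The kernel
of $\Pic R_\ell\to\Pic R'$ embeds into $H^1(\Gal(\kk'/\ell),R'^\times)$, so
it is trivial by Hilbert's Theorem~90.

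By Serre's splitting theorem \cite{Se}, a projective module $P$ of constant
rank $n\geq1$ over a commutative Noetherian ring of dimension one is the sum
of $\Lambda^nP$ and a free module. Such a module over $R_\ell$ is thus
determined by its rank and by its determinant in $\Pic R'$. This proves (i).
It also proves (ii), because $K'e=\bigoplus_aK'ep_a$ and $\sum_{a\in A}a=0$.

The two modules in (iii) have determinants $\chi(3\iota)^{\pm1}$, and
$\chi(3\iota)^3=1$. So it suffices to show that the ideal
$\prod_\gamma\pp_\gamma^3$ is not principal. Suppose that it is generated by
$f$. Then each $\pi_j(f)$ generates $\pp^{3|\Gamma|}$, and
Lemma~\ref{lemCurve}(i) forces $|\Gamma|=3m$ for some $m$. In particular
$\zeta^3\ne1$, and $\pi_j(f)=c_js^m$ with $c_j\in\kk'^\times$. Evaluation at
$(1,0)$ shows that the $c_j$ coincide, so we may assume $f=s^m$. Then
$\prod_\gamma w_\gamma^3=s^mh$ for some $h\in R'$, whence
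$\pi_j(h)=\zeta^{3\sum_\gamma j_\gamma}(s-1)^m$. The value of this function
at $(0,0)$ depends on $j$, a contradiction.
\end{proof}

\begin{theorem}\label{thmA}
Let $\kk$ be any field, let $K$ be as above, and put
\[
Q:=K(1-e)\oplus(Kep_0)^{\nu-3}\oplus(Kep_\iota)^3 .
\]
Then $H:=\End_K(Q)^{op}$ is free of finite rank over the central subalgebra
$\kk[s]$. It carries a quasi-bialgebra structure which is monoidally Morita
equivalent to $K$, satisfies the structure theorem, and admits no antipode.
\end{theorem}
\begin{proof}
As a $\kk[s]$-module $H$ is finitely generated and torsion free, hence free.
By Lemma~\ref{lemStein}(ii) $Q$ is a projective generator. It represents the
functor
\[
F(V)=(1-e)V\oplus(ep_0V)^{\nu-3}\oplus(ep_\iota V)^3,
\]
and $F(\kk)=\kk$. To apply Corollary~\ref{corRec} we need natural
isomorphisms $F(V\tp W)\cong F(V)\tp F(W)$. Say that $V$ has \emph{type}
$0$ or $1$ if $e$ acts on it by this scalar. Every module is naturally a sum
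of modules of the two types, and types add modulo $2$ under tensor products.
So we may treat the four pairs of types separately. We use that an
isomorphism between projective modules induces a natural isomorphism between
the functors they represent.

\emph{Types $(0,0)$.} Both sides are equal to $V\tp W$.

\emph{Types $(1,1)$.} By Lemma~\ref{lemStein}(ii)
\[
F(V\tp W)=V\tp W\cong(p_0V\tp p_0W)^{\nu^2}.
\]
On the other hand $F(V)\tp F(W)$ is a sum of $\nu^2$ spaces $p_aV\tp p_bW$
with $a,b\in\{0,\iota\}$. Their multiplicities $(\nu-3)^2$, $3(\nu-3)$,
$3(\nu-3)$ and $9$ are all divisible by $9$. By Lemma~\ref{lemStein}(i) we
have $(p_\iota V)^9\cong(p_0V)^9$, and likewise for $W$. Hence
$F(V)\tp F(W)\cong(p_0V\tp p_0W)^{\nu^2}$ as well.

\emph{Types $(1,0)$.} Let $a$ run over representatives of the
$\Gamma$-orbits in $A$, and let $\ell_a$ be the fixed field of the
stabilizer of $a$. The subalgebra $(\bigoplus_{b\in A}\kk'p_b)^\Gamma$ of
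$K$ is isomorphic to $\prod_a\ell_a$. So $W=\bigoplus_aW_a$ with
$\ell_a$-vector spaces $W_a$. Put $V_a:=V\tp\ell_a$. The formulas for
$\cop(p_0)$ and $\cop(p_\iota)$ give
\[
F(V\tp W)=\bigoplus_a\big((p_{-a}V_a)^{\nu-3}\oplus(p_{\iota-a}V_a)^3\big)
\tp_{\ell_a}W_a .
\]
The indices in the bracket add up to $3\iota-\nu a=3\iota$. By
Lemma~\ref{lemStein}(i) the bracket is thus naturally isomorphic to
$F(V)\tp\ell_a$. Hence $F(V\tp W)\cong F(V)\tp W=F(V)\tp F(W)$.

\emph{Types $(0,1)$.} This is symmetric to the previous case, since the
$\cop(p_b)$ are symmetric.

By Corollary~\ref{corRec}, $H$ is a quasi-bialgebra satisfying the structure
theorem, and $F:\Mod K\to\Mod H$ is a monoidal equivalence with $F(Q)=H$.
Suppose that $H$ has an antipode. Then $C(Q\tp N)\cong\Hom_K(Q,N)$ by
Corollary~\ref{corDual}. But Lemma~\ref{lemDual}, applied to the Hopf
algebra $K$, gives $C(Kf\tp N)\cong S(f)N$ for every idempotent $f\in K$.
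Hence $C(Q\tp N)\cong\Hom_K(Q',N)$ naturally in $N$, where
\[
Q':=K(1-e)\oplus(Kep_0)^{\nu-3}\oplus(Kep_{-\iota})^3 .
\]
By Yoneda's lemma $Q\cong Q'$, so $eQ\cong eQ'$. This contradicts
Lemma~\ref{lemStein}(iii).
\end{proof}

\begin{corollary}\label{corGK}
Over any field, the least Gelfand--Kirillov dimension of a finitely
generated quasi-bialgebra which satisfies the structure theorem and has no
antipode is one.
\end{corollary}
\begin{proof}
The algebra of Theorem~\ref{thmA} has Gelfand--Kirillov dimension one. A
finitely generated algebra of smaller Gelfand--Kirillov dimension is finite
dimensional. In that case the structure theorem implies the existence of an
antipode by \cite[Thm.~3.1]{Sch3}.
\end{proof}

\section{A Counterexample up to Morita Equivalence}
The algebra of Theorem~\ref{thmA} still has the module category of a Hopf
algebra. We now give an example for which \emph{no} module $Q$ as in
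Corollary~\ref{corDual} exists. In this section the indices $i,j,l,m,n,r$
lie in $\ZZ_2$.

Let $t=(t_{ij})$ be the generic $2\times2$ matrix, $d:=\det t$, and
$O:=\kk[t_{ij},d^{-1}]$ the coordinate Hopf algebra of $GL_2$. Write $O_N$
($N\in\ZZ$) for its component of polynomial degree $N$. Then $B:=O_0$ is the
coordinate Hopf algebra of $PGL_2$. Giving $t_{ij}$ the \emph{bidegree}
$(i,j)$ defines a $\ZZ_2\times\ZZ_2$-grading on $O$, in which $d$ has
bidegree $(1,1)$. For the induced grading $B=\bigoplus B_{ij}$ the coproduct
$b\mapsto b'\tp b''$, the antipode and the counit satisfy
\begin{equation}\label{4.1}
b'\tp b''\in\bigoplus_mB_{im}\tp B_{mj}\ \ (b\in B_{ij}),\qquad
S(B_{ij})=B_{ji},\qquad\ep(B_{01}+B_{10})=0 .
\end{equation}

Let $D$ be the smash product generated by $B$ and orthogonal idempotents
$e_0,e_1$ with sum $1$, subject to $be_m=e_{m+i}b$ for $b\in B_{ij}$. It is
$\ZZ_2$-graded by $D_j:=\bigoplus_{i,m}B_{ij}e_m$. The algebra we are
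interested in is
\[
H:=D_0\cong\begin{pmatrix}B_{00}&B_{10}\\B_{10}&B_{00}\end{pmatrix}.
\]
The algebra $B$ is generated by finitely many homogeneous elements, whose
squares lie in $B_{00}$. So $B_{00}$ is a finitely generated domain of
dimension three, and $B$ is a finite $B_{00}$-module. Hence $H$ is finitely
generated, Noetherian, finite over its center and of Gelfand--Kirillov
dimension three. It is prime because $B$ is a domain and $B_{10}\neq0$.

Put $\sigma:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$v:=t\sigma t^{-1}$. The entry $v_{mn}=\sum_rt_{mr}S(t_{r+1,n})$ lies in
$B_{m+n,1}$. Since $v^2=1$, the element
\[
u:=\sum_{m,n}v_{mn}e_n\in D_1\qquad\text{satisfies}\qquad u^2=1 .
\]
Let $\omega:D\to\mathrm{Mat}_2(\kk)$ be the representation with
$\omega(b):=\ep(b)\sigma^i$ for $b\in B_{ij}$ and $\omega(e_m):=E_{mm}$, the
diagonal matrix units. Then $\omega(u)=\sigma$, and $\omega(H)$ consists of
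diagonal matrices. Extend $\ep$ to $D$ by $\ep(be_m):=\ep(b)\delta_{m0}$.
Thus $\ep(x)$ is the sum of the entries in column $0$ of $\omega(x)$. In
particular $\ep$ is multiplicative on $H$, and $\ep(ux)=\ep(x)$ for
$x\in D$.

The formula $\delta(be_m):=b'e_m\tp b''$ defines a coassociative algebra map
$\delta:D\to D\tp D$, which we also write as $\delta(x)=x'\tp x''$. It is
not counital. We twist it by the involution
\[
U:=\sum_mu^m\tp e_m ,
\]
and define
\begin{equation}\label{4.2}
\cop(x):=U\delta(x)U,\qquad
\phi:=(1\tp U)\,(\cop\tp\id)(U)=\sum_n(1\tp u^n)\cop(u^n)\tp e_n .
\end{equation}

\begin{proposition}\label{propH}
$(H,\cop,\ep,\phi)$ is a quasi-bialgebra with a preantipode.
\end{proposition}
\begin{proof}
By \eqref{4.1} $\delta(D_j)\subset\bigoplus_mD_m\tp B_{mj}$, and for
$x'\tp x''\in D_m\tp B_{mj}$ we have
\begin{equation}\label{4.3}
U(x'\tp x'')U=\sum_nu^{n+m}x'u^n\tp x''e_n .
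\end{equation}
Hence $\cop(D_j)\subset H\tp D_j$. Therefore $\cop(H)\subset H\tp H$ and
$\phi^{\pm1}\in H^{\tp3}$. Since $(\id\tp\delta)(U)=U\tp1$, we may write
\[
\phi=(1\tp U)\,(\id\tp\delta)(U)\,(\delta\tp\id)(U^{-1})\,(U^{-1}\tp1).
\]
This is Drinfeld's twist of the trivial reassociator, so \eqref{1.1} and
\eqref{1.2} follow from the coassociativity of $\delta$.

By \eqref{4.1} and \eqref{4.3}, $(\id\tp\ep)\cop(x)=u^jx$ for $x\in D_j$.
This gives the right counit axiom on $H$. Together with $\ep(ux)=\ep(x)$ it
also gives $(\id\tp\ep\tp\id)(\phi)=1\tp1$. For $b'\in B_{im}$ we have
$\omega(u^{n+m}b'e_lu^n)=\ep(b')E_{l+n,l+n}$. So \eqref{4.3} yields
$(\ep\tp\id)\cop(be_l)=be_l$, which completes the proof of \eqref{1.3}.

Define $T_0:D\to D$ by $T_0(e_mb):=\delta_{m0}\,e_0S(b)$ for $b\in B$. For
$c\in B_{ij}$ and $a=ce_l$ we compute
\begin{align}
a'\,T_0(e_mb\,a'')&=\delta_{m0}\delta_{l0}\,e_i\,c'S(c'')S(b)
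=\delta_{m0}\,\ep(a)\,e_jS(b),\label{4.4}\\
T_0(a'e_mb)\,a''&=\delta_{lm}\delta_{mi}\,e_0S(b)S(c')c''
=\delta_{lm}\delta_{mj}\,\ep(c)\,e_0S(b),\notag
\end{align}
where we have used that $\ep(c)=0$ unless $i=j$. Taking $j=0$ we get
\begin{equation}\label{4.5}
a'T_0(xa'')=\ep(a)T_0(x)=T_0(a'x)a''\qquad(a\in H,\ x\in D).
\end{equation}
Now write $U=U^1\tp U^2=\tilde U^1\tp\tilde U^2$ and put
\[
T(x):=U^1\,T_0(\tilde U^1xU^2)\,\tilde U^2
=\sum_{m,n}u^m\,T_0(u^nxe_m)\,e_n .
\]
If $x\in H$, then $e_0u^nxe_m\in e_0B_{mn}$, so
$T_0(u^nxe_m)\in e_0B_{nm}\subset D_m$. Hence $T(H)\subset H$. From
$\cop(a)U=U\delta(a)$ and $U\cop(a)=\delta(a)U$ we obtain, for $a,x\in D$,
\begin{align}
a\1T(xa\2)&=U^1a'\,T_0(\tilde U^1xU^2a'')\,\tilde U^2,\label{4.6}\\
T(a\1x)a\2&=U^1\,T_0(a'\tilde U^1xU^2)\,a''\tilde U^2.\notag
\end{align}
For $a\in H$ both expressions equal $\ep(a)T(x)$ by \eqref{4.5}. Finally, by
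\eqref{4.2}, by \eqref{4.6} with $a=x=u^n$, and by \eqref{4.4},
\begin{align*}
XT(Y)Z&=\sum_n(u^n)\1\,T\big(u^n(u^n)\2\big)\,e_n\\
&=\sum_{m,n}u^m(u^n)'\,T_0\big(e_m(u^n)''\big)\,e_n=\sum_n\ep(u^n)e_n=1 .
\end{align*}
Thus $T$ satisfies \eqref{1.7}.
\end{proof}

To study $\Mod H$ we pass to the category $\CC$ of bigraded $B$-modules
$V=\bigoplus V_{ij}$ and bidegree preserving module maps. For $V,W\in\CC$
put
\[
(V\odot W)_{ij}:=\bigoplus_mV_{im}\tp W_{mj},
\]
with $B$ acting through its coproduct. Let $\chi$ be one of the two
characters of $B$ given by evaluation at the matrices $1$ and $\sigma$. Both
vanish on $B_{01}+B_{10}$. So there is an object $N_{\chi,r}\in\CC$ with
basis $\xi_m$ of bidegree $(m,m+r)$ and action $b\,\xi_m=\chi(b)\xi_{m+i}$
for $b\in B_{ij}$. Put $I:=N_{\ep,0}$. Since $\sigma^2=1$, we have
\begin{equation}\label{4.7}
N_{\chi,r}\odot N_{\chi,r}\cong I .
\end{equation}
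We call $i+j$ the \emph{parity} of the bidegree $(i,j)$. For $V\in\CC$ the
fibre $V(\chi):=V/(\ker\chi)V$ is graded by parity. A morphism
$V\to N_{\chi,r}\tp\Xi$, with $\Xi$ a vector space, is determined by the sum
of its two coordinates. This gives
\begin{equation}\label{4.8}
\Hom_\CC(V,N_{\chi,r}\tp\Xi)\cong\Hom_\kk(V(\chi)_r,\Xi).
\end{equation}

\begin{lemma}\label{lemCat}
$F(V):=V_{00}\oplus V_{10}$ defines an equivalence $\CC\to\Mod H$ with
$F(I)\cong\kk$ and $F(V\odot W)\cong F(V)\tp F(W)$ naturally. Moreover
\[
C\big(F(V\odot W)\big)\cong(V^S\tp_BW)_{00}
\]
naturally, where $V^S$ denotes $V$ with $b$ acting as $S(b)$ and with the
bigrading $(V^S)_{ij}:=V_{ji}$.
\end{lemma}
\begin{proof}
Let $e_m$ act as the projection onto $V_{m0}\oplus V_{m1}$. This identifies
$\CC$ with the category of $\ZZ_2$-graded $D$-modules, the degree being the
second index. As $u$ is a unit of degree $1$, taking the part of degree $0$
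is an equivalence onto $\Mod H$. Clearly $F(I)$ is the trivial module. The
algebra $D$ acts on $V\odot W$ through $\delta$, and $U$ maps
\[
F(V\odot W)=\bigoplus_m(V_{0m}\oplus V_{1m})\tp W_{m0}
\]
bijectively onto $F(V)\tp F(W)$. This map is $H$-linear because
$U\delta(h)=\cop(h)U$.

By \eqref{4.8}, linear maps $C(F(V\odot W))\to\Xi$ correspond to linear maps
$\lambda:V\odot W\to\Xi$ which vanish in odd parity and satisfy
\begin{equation}\label{4.9}
\lambda(b'x\tp b''y)=\ep(b)\lambda(x\tp y),\qquad b\in B .
\end{equation}
Extend $\lambda$ by zero on the complement
$\bigoplus V_{im}\tp W_{m+1,j}$ of $V\odot W$ in $V\tp W$. This complement
is $B$-stable by \eqref{4.1}, so \eqref{4.9} holds on all of $V\tp W$. There
it is equivalent to $\lambda(x\tp by)=\lambda(S(b)x\tp y)$, by the antipode
axiom and the commutativity of $B$. Thus $\lambda$ is the same as a linear
map on $V^S\tp_BW$ supported on the image of
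$\bigoplus V_{im}\tp W_{mi}$, that is, in bidegree $(0,0)$.
\end{proof}

\begin{lemma}\label{lemLine}
Let $L\in\CC$ be invertible as a $B$-module, and assume that both fibres
$L(\chi)$ are odd. Then $L^S\not\cong L^*:=\Hom_B(L,B)$ in $\CC$.
\end{lemma}
\begin{proof}
A nonzero homogeneous element of $L^*$ identifies $L$, up to a shift of the
bigrading, with a bigraded ideal $\mathfrak a\subset B$. The invertible
ideal $\mathfrak aO$ of the factorial ring $O$ is principal. Choose a
generator $f\in\kk[t_{ij}]$ not divisible by the prime $d$. Then
$f\kk[t_{ij}]=\mathfrak aO\cap\kk[t_{ij}]$ is graded by polynomial degree
and by bidegree. Each homogeneous component of $f$ is thus a multiple of
$f$, so $f$ is homogeneous. It follows that $\mathfrak a=fO_{-N}$ with
$N=\deg f$. Multiplying by a power of $d$, we see that $L$ is a shift of
$O_0=B$ or of $O_1$.

The fibre of $O_1$ at $1$ is spanned by $t_{00}$, and its fibre at $\sigma$
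by $t_{01}$. These have different parities, so $L$ is not a shift of $O_1$.
Hence $L$ is free on one generator of bidegree $(1,0)$ or $(0,1)$. Now $L^*$
is free on a generator of the same bidegree, and $L^S$ on one of the
transposed bidegree. An isomorphism between them would give a unit of $B$
lying in $B_{11}$. But the units of $O$ are scalar multiples of powers of
$d$, so all units of $B$ are scalars.
\end{proof}

\begin{theorem}\label{thmB}
Over any field the quasi-bialgebra $H$ of Proposition~\ref{propH} satisfies
the structure theorem, and it is not monoidally Morita equivalent to any
quasi-Hopf algebra $\tilde H$. More strongly, no $\kk$-linear equivalence
$\Mod H\to\Mod{\tilde H}$ preserves the unit object and the tensor product
up to natural isomorphism.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{propH} and
Theorem~\ref{thmSa}. Suppose that there is an equivalence as in the last
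claim. Let $\Phi:\CC\to\Mod{\tilde H}$ be its composite with $F$, and choose
$Q\in\CC$ with $\Phi(Q)\cong\tilde H$. Then $Q$ is a finitely generated
projective object, hence a direct summand of a finite sum of shifts of $B$.
So $\Hom_\CC(Q,N)\cong(Q^*\tp_BN)_{00}$ with $Q^*:=\Hom_B(Q,B)$. By
Corollary~\ref{corDual} and Lemma~\ref{lemCat}
\[
(Q^S\tp_BN)_{00}\cong(Q^*\tp_BN)_{00}\qquad\text{naturally in }N\in\CC .
\]
Let $N$ run through the four shifts of $B$, and use naturality with respect
to multiplication by homogeneous elements of $B$. This gives
\begin{equation}\label{4.10}
Q^S\cong Q^*\qquad\text{in }\CC .
\end{equation}

By \eqref{4.7} the space $\Hom_\CC(Q,N_{\chi,r})\cong\Phi(N_{\chi,r})$ has a
one dimensional tensor square, so it is one dimensional. By \eqref{4.8} each
of the two fibres $Q(\chi)$ therefore has dimension one in each parity. As
$B$ is a domain, $Q$ has constant rank two. Thus $L:=\Lambda^2_BQ$ is an
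invertible bigraded $B$-module, and both fibres $L(\chi)$ are odd. Taking
exterior squares in \eqref{4.10} yields $L^S\cong L^*$, which contradicts
Lemma~\ref{lemLine}.
\end{proof}

Together with Proposition~\ref{propMor}, Theorems~\ref{thmA} and~\ref{thmB}
give

\begin{corollary}
Over every field each of the following properties of a quasi-bialgebra $H$
implies the next one. Neither implication can be reversed, even for finitely
generated algebras which are finite modules over their centers.
\begin{itemize}
\item[(i)] $H$ is a quasi-Hopf algebra.
\item[(ii)] $H$ is monoidally Morita equivalent to a quasi-Hopf algebra.
\item[(iii)] $H$ satisfies the structure theorem, i.e.\ it has a
preantipode.
\end{itemize}
\end{corollary}

\noindent\textbf{Question:}
Corollary~\ref{corGK} determines the least growth at which (iii) fails to
imply (i). For the failure of (iii)$\Rightarrow$(ii) our results only place
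the least Gelfand--Kirillov dimension between one and three. Is there an
example as in Theorem~\ref{thmB} of dimension one?

\end{document}
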